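\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dS}{\mathrm d\mathbb S}
\newcommand{\II}{I\!I}
\newcommand{\III}{I\!I\!I}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[Dual metrics of unbounded convex sets]{The third fundamental form on the boundary of an unbounded convex set in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Hodgson--Rivin and Schlenker describe the metrics on the sphere that occur as the dual metric, or third fundamental form, of a compact convex polyhedron or a smooth convex body in hyperbolic three-space. We extend this description to unbounded convex sets. A complete planar length surface is the dual of a convex set with nonempty interior and compact faces if and only if it is $\CAT(1)$ and has no closed geodesic of length $2\pi$. We assume no regularity, no lower curvature bound and nothing about the ends. Smooth metrics of curvature less than $1$ are realized by smooth surfaces. For metrics of bounded geometry we also prescribe how the surface is glued to the sphere at infinity, along an arbitrary closed set. In that case this answers the existence part of a question of Schlenker.
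\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The dual metric of a convex subset of $\HH^3$}
Let $C$ be a closed convex subset of hyperbolic space $\HH^3$. The outer unit normal of a plane that supports $C$ is a point of the de Sitter space $\dS^3$. These points form the \emph{polar dual} $C^*$, which inherits a length metric called the \emph{dual metric}. For a polyhedron it is a spherical cone metric that encodes the dihedral angles. When $\partial C$ is smooth and strictly convex, it is the third fundamental form $\III$ of $\partial C$.

Hodgson and Rivin \cite{HR} proved that a spherical cone metric on the sphere is dual to a compact convex polyhedron exactly when its cone angles and the lengths of its closed geodesics all exceed $2\pi$. Schlenker \cite{Sch96} proved the smooth counterpart, in which the condition on angles becomes the curvature bound $K<1$. These results solve the \emph{dual Weyl problem} for compact polyhedra and smooth bodies.

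For unbounded convex sets with complete dual metric, the existence results known to us need either a cocompact group action \cite{Sch06,Pro,Sch26} or strong hypotheses on the curvature and the ideal boundary. Bonsante, Danciger, Maloni and Schlenker \cite[Theorem C]{BDMS} treated pairs of disks of constant negative curvature spanning a quasicircle. Chen and Schlenker \cite{CS} gave further results for quasicircles and quasidisks. The general problem is raised in \cite{survey} and left open in \cite[\S1.3]{Sch21}. Its counterpart for the induced metric has received more attention, see \cite{LW,Sch21,Zhao}. Our goal is to determine which complete metrics are dual to convex sets.

\subsection{Complete dual metrics}
A surface is \emph{planar} if it is homeomorphic to a connected open subset of $S^2$, possibly $S^2$ itself. We call a complete length space \emph{large} if it is globally $\CAT(1)$ and has no closed geodesic of length $2\pi$. A \emph{face} of $C$ is its intersection with a support plane. If the faces are compact, the dual metric makes each component of $C^*$ a planar length surface (Section~\ref{sec:dual}).

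\begin{introthm}\label{A}
A complete planar length surface is isometric to the dual of a convex subset of $\HH^3$ with nonempty interior and compact faces if and only if it is large.
\end{introthm}

The surface may have uncountably many ends. Its curvature may be singular and unbounded below, and the lengths of its closed geodesics may tend to $2\pi$ at infinity. In the smooth category the statement takes the following form. Throughout, \emph{strictly convex} means that the second fundamental form is positive definite.

\begin{introthm}\label{B}
Let $g$ be a smooth complete metric on a planar surface. Then $g$ is the third fundamental form of a convex subset of $\HH^3$ with smooth strictly convex boundary if and only if, at every point, its curvature is less than $1$ and its injectivity radius is greater than $\pi$.
\end{introthm}

The condition on closed geodesics from the compact case is thus no longer sufficient. A large multiple of the hyperbolic metric on the thrice punctured sphere has only long closed geodesics, but it is not a third fundamental form of this kind.

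\subsection{Gluing at infinity}
The convex set in Theorem~\ref{A} is not unique in general. For example, all the convex surfaces of a given constant curvature in $(-1,0)$ that span quasicircles have isometric third fundamental forms. Following \cite{BDMS,Sch21}, one therefore also prescribes how $\partial C$ is attached to the sphere at infinity. The data is an open set $U\subset S^2$ with a conformal metric $g$, complete on each component. We say that $g$ is \emph{uniformly large of bounded geometry} if it is smooth, its curvature $K$ and each covariant derivative of $K$ are bounded on $U$, and
\[
K\le 1-\epsilon,\qquad \inj\ge\pi+\epsilon
\]
for some $\epsilon>0$. We write $\overline C$ for the closure of $C$ in the closed ball $\HH^3\cup\partial\HH^3$, and $\partial\overline C$ for the boundary of $\overline C$ in $\R^3$.

\begin{introthm}\label{C}
Let $U\subset S^2$ be a nonempty open set and let $g$ be a complete conformal metric on $U$ which is uniformly large of bounded geometry. There are a convex set $C\subset\HH^3$ with smooth strictly convex boundary and a homeomorphism $p\colon S^2\to\partial\overline C$ such that:
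\begin{enumerate}
\item $p$ maps $(U,g)$ isometrically onto $(\partial C,\III)$;
\item on $S^2\setminus U$, the map $p$ agrees with a quasiconformal homeomorphism $S^2\to\partial\HH^3$ whose Beltrami coefficient vanishes almost everywhere on $S^2\setminus U$.
\end{enumerate}
In particular $p$ is conformal on the interior of $S^2\setminus U$.
\end{introthm}

The main theorem of \cite{Sch21} prescribes the induced metric when $U$ is a disjoint union of uniform quasidisks and the curvature is pinched in $(-1,0)$. Theorem~\ref{C} is the dual statement asked for there, with no hypothesis on $U$ and with positive curvature allowed. When $U$ is the complement of a quasicircle, conformal welding shows that two such metrics on the disk are realized with any quasisymmetric gluing map. For constant curvature this is \cite[Theorem C]{BDMS}. We do not address uniqueness, and we do not know whether Theorem~\ref{C} holds without the uniform bounds.

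\subsection{The method}
We follow the strategy of \cite[Proposition 4.1]{BDMS}. One approximates the data by compact data satisfying the same constraints, applies the compact theorem, and passes to the limit using a properness estimate and a continuity statement. In \cite[\S8.2]{BDMS} properness is proved by renormalizing a degenerating sequence to a model, the rhombus, which the intrinsic data can detect. Here the model is a convex subset of a line, and it is detected by a closed geodesic of length $2\pi$.

The link between thin necks and such geodesics goes back to \cite{HR}. The new point is that the resulting estimate is local (Proposition~\ref{proper}): it holds whatever the convex set does far away. The other new ingredient is a way of closing up a noncompact $\CAT(1)$ surface into a $\CAT(1)$ sphere (Proposition~\ref{close}), which replaces the approximation by reflection groups in \cite[\S9]{BDMS}. It is related in spirit to the conformal deformations of \cite{LS}. In Theorem~\ref{C}, the control of the gluing through the Gauss map comes from \cite[\S3]{BDMS} and \cite{Sch21}, and the truncation of the conformal factor modifies the one in \cite{Sch21}.

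\section{Preliminaries: $\CAT(1)$ surfaces, convex sets, polar duality}

\subsection{$\CAT(1)$ surfaces}\label{sec:cat}
A closed geodesic is a locally isometric map from a circle. We use the following standard facts, see \cite[Chapters II.1--II.4]{BH}.
\begin{enumerate}[(a)]
\item A $\CAT(1)$ space has no closed geodesic shorter than $2\pi$, and its open balls of radius less than $\pi/2$ are contractible. A compact, locally $\CAT(1)$ length space that is not $\CAT(1)$ contains an isometrically embedded circle shorter than $2\pi$.
\item A proper pointed Gromov--Hausdorff limit of $\CAT(1)$ spaces is $\CAT(1)$.
\item A complete Riemannian surface is $\CAT(1)$ if and only if $K\le1$ and $\inj\ge\pi$.
\item In a $\CAT(1)$ space, if $d(q,z)+d(q,w)\le 2r<\pi$, then $q$ is within distance $r$ of the midpoint of $[z,w]$. Hence a closed curve shorter than $2\pi$ lies in a ball of radius less than $\pi/2$.
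\end{enumerate}
In a smooth complete $\CAT(1)$ surface, the metric in polar coordinates is $dr^2+a(r,\vartheta)^2d\vartheta^2$ for $r<\pi$. By Sturm comparison, $a$ is increasing in $r$ for $r\le\pi/2$.

\begin{lemma}\label{inj}
A complete Riemannian surface with $K<1$ is large if and only if $\inj>\pi$ at every point.
\end{lemma}

\begin{proof}
The condition is sufficient by (c). Suppose that the surface is large and $\inj(z)=\pi$. There are no conjugate points within distance $\pi$. By Klingenberg's lemma, two minimizing geodesics from $z$ to a nearest cut point $w$ join smoothly at $w$. Since $\inj(w)\ge\pi$, the point $z$ is a nearest cut point of $w$, so they also join smoothly at $z$. They form a closed geodesic of length $2\pi$, a contradiction.
\end{proof}

\begin{lemma}\label{curv}
In a smooth complete $\CAT(1)$ surface,
$\int_{B(z,1/4)}(1-K)\,dA\le 11\Area B(z,1)$.
\end{lemma}

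\begin{proof}
Let $L(r)$ and $A(r)$ be the perimeter and area of $B(z,r)$. By Gauss--Bonnet the integral equals $A(\frac14)+L'(\frac14)-2\pi$. On $[0,1]$ the function $L$ is increasing and $L''\ge-L$. Taylor's formula then gives $L'(\frac14)\le5L(\frac12)\le10A(1)$.
\end{proof}

\subsection{Convex sets and their duals}\label{sec:dual}
Write vectors of $\R^{3,1}$ as $v=(v_0,\vec v)$, with $\langle v,w\rangle=\vec v\cdot\vec w-v_0w_0$. Then $\dS^3=\{\langle n,n\rangle=1\}$. The Klein model identifies $\HH^3$ with the unit ball $\B\subset\R^3$, the point $y$ corresponding to $(1,y)/\sqrt{1-|y|^2}$. Let $o$ be the center. Convex subsets of $\HH^3$ are always assumed closed.

Let $C$ be a convex set containing $o$. Its support function
\[
h(\theta)=\max_{y\in\overline C}\,y\cdot\theta
\]
is convex, homogeneous, nonnegative and $1$-Lipschitz on $\R^3$. The set $F(\theta)$ where the maximum is attained is the subdifferential of $h$ at $\theta$. Consider the open sets
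\[
\Omega(C)=\{\theta\in S^2: h(\theta)<1\}=S^2\setminus\overline C,\qquad
\Omega'(C)=\{\theta\in S^2:F(\theta)\subset\B\}\subset\Omega(C).
\]
For $\theta\in\Omega(C)$, the plane $y\cdot\theta=h(\theta)$ has outer unit normal
\[
n(\theta)=\frac{(h(\theta),\theta)}{\sqrt{1-h(\theta)^2}}\in\dS^3 .
\]
If $C$ has compact faces, then $n$ is a bijection from $\Omega'(C)$ to $C^*$.

Let $\theta(t)$ be a Lipschitz path in $\Omega'(C)$. At a time where $\theta$ and $h\circ\theta$ are differentiable,
\begin{equation}\label{chain}
(h\circ\theta)'=y\cdot\theta'\qquad\text{for every }y\in F(\theta),
\end{equation}
because the nonnegative function $h(\theta(\cdot))-y\cdot\theta(\cdot)$ vanishes at that time. A computation gives
\[
\langle n',n'\rangle=\frac{|\theta'|^2}{1-h^2}-\frac{(y\cdot\theta')^2}{(1-h^2)^2}.
\]
Since $(y\cdot\theta')^2\le(|y|^2-h^2)|\theta'|^2$, we get
\begin{equation}\label{bilip}
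(1-|y|^2)\,|\theta'|^2\le\langle n',n'\rangle\le\frac{|\theta'|^2}{1-h^2}.
\end{equation}
The length of the path is $\int\sqrt{\langle n',n'\rangle}\,dt$, and the \emph{dual metric} on a component of $\Omega'(C)$ is the infimum of such lengths. By \eqref{bilip} it is locally bilipschitz to the round metric. As a metric on a subset of $\dS^3$, it does not depend on the choice of origin.

\subsection{Smooth bodies}
A \emph{smooth body} is a compact convex subset of $\HH^3$ with smooth strictly convex boundary. Our starting point is the following result.

\begin{theorem}[Schlenker \cite{Sch96}]\label{compact}
A smooth metric on $S^2$ is the third fundamental form of a smooth body if and only if its curvature is less than $1$ and all its closed geodesics are longer than $2\pi$.
\end{theorem}

By (a), the dual $X=C^*$ of a smooth body is $\CAT(1)$. We denote by $n\colon X\to\dS^3$ the inclusion and by $p\colon X\to\partial C$ the point of contact. When $o\in C$, we identify $X$ with the sphere of directions $\theta$. The vector $p$ is the unit normal of the spacelike surface $n(X)$. Along a unit speed geodesic of $X$ we therefore have
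\begin{equation}\label{ode}
n''+n=\kappa\,p,\qquad\kappa=\langle n',p'\rangle>0 .
\end{equation}
If $K$ and $dA$ are the curvature and area form of $X$, the Gauss equation says that the hyperbolic area form of $\partial C$ is
\begin{equation}\label{gauss}
dA_{\partial C}=(1-K)\,dA .
\end{equation}

Suppose that $\theta_1\cdot\theta_2\ge0$. Points of the short arc from $\theta_1$ to $\theta_2$ have the form $\alpha\theta_1+\beta\theta_2$ with $\alpha,\beta\in[0,1]$, so $h\le h(\theta_1)+h(\theta_2)$ along this arc. Thus \eqref{bilip} gives, for a smooth body containing $o$,
\begin{equation}\label{arc}
\theta_1\cdot\theta_2\ge0\ \text{ and }\ h(\theta_1)+h(\theta_2)\le\tfrac12\quad\Longrightarrow\quad d(\theta_1,\theta_2)<2 .
\end{equation}

\section{Compactness statements}

Let $C_j$ be smooth bodies with duals $X_j$, contact maps $p_j$ and base points $x_j\in X_j$. We say that $(X_j,x_j)$ \emph{converges with bounded area} to a proper space $(X,x)$ if it converges in the pointed Gromov--Hausdorff topology and $\sup_j\Area B(x_j,R)<\infty$ for every $R$. The main estimate of the paper is the following.

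\begin{prop}\label{proper}
Suppose that $(X_j,x_j)$ converges with bounded area to $(X,x)$, and that $X$ has no closed geodesic of length $2\pi$. Then for each $R$, the hyperbolic diameter of $p_j(B(x_j,R))$ is bounded independently of $j$.
\end{prop}

\subsection{Properness}
We first show that, for planes passing near a point of the body, the dual distance is close to the angle.

\begin{lemma}\label{angle}
Let $C$ be a smooth body containing $o$. Suppose that $h(\theta_1),h(\theta_2)\le\epsilon\le\frac12$ and $\ell:=d(\theta_1,\theta_2)\le\pi$. Then $\cos\ell=\theta_1\cdot\theta_2+O(\epsilon)$, with a universal constant.
\end{lemma}

\begin{proof}
Parametrize a minimizing geodesic from $\theta_1$ to $\theta_2$ by $[-\ell/2,\ell/2]$, and let $m\in\dS^3$ be its midpoint. By \eqref{ode},
\[
V:=n(\theta_1)+n(\theta_2)-2\cos(\ell/2)\,m=\int_{-\ell/2}^{\ell/2}\sin(\ell/2-|s|)\,\kappa\,p\,ds .
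\]
The integrand is future timelike or zero, so $|\vec V|\le V_0$. We have $n(\theta_i)=(0,\theta_i)+O(\epsilon)$, and $m_0\ge0$ because $o\in C$. Hence $V_0=O(\epsilon)$, and so $V=O(\epsilon)$. Therefore $2\cos(\ell/2)\,m=(0,\theta_1+\theta_2)+O(\epsilon)$. Taking Minkowski squares gives the result.
\end{proof}

\begin{lemma}\label{area}
Under the hypotheses of Proposition~\ref{proper}, for each $R$ there is $a>0$ with the following property. For all large $j$ and all $z\in B(x_j,R)$, the set $p_j(B(z,4))\cap B_{\HH^3}(p_j(z),1)$ has area at least $a$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, this area tends to zero for some points $z_j\in B(x_j,R)$. Move $C_j$ by an isometry so that $p_j(z_j)=o$. The direction $\theta_j$ of $z_j$ then satisfies $h_j(\theta_j)=0$. Passing to a subsequence, $\overline C_j$ converges to a compact convex set $Z\ni o$ in $\overline\B$, and $h_j$ converges uniformly on $S^2$ to its support function $h$.

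\emph{Suppose that $Z$ lies in a line.} Let $E$ be the circle of unit vectors orthogonal to this line. Then $h_j\to0$ uniformly on $E$. Some $\theta\in E$ satisfies $\theta\cdot\theta_j\ge0$, so by \eqref{arc} the curve $E\subset X_j$ passes within distance $2$ of $z_j$. By \eqref{bilip}, the inclusion $E\to X_j$ is $(1+o(1))$-Lipschitz. A subsequence of these inclusions therefore converges to a map $c\colon E\to X$. By Lemma~\ref{angle}, $c$ preserves the distance between any two points of $E$ at angle at most $\pi/2$. So $c$ is a closed geodesic of length $2\pi$, contrary to the hypothesis.

\emph{Suppose that $\dim Z\ge2$.} After passing to a subsequence, there is a unit vector $\theta_*$ such that $h(\theta_*)=0$, such that $\theta_*\cdot\theta_j\ge0$ for all $j$, and such that the orthogonal projection of $Z$ to $\theta_*^\perp$ has positive area. If $\dim Z=3$, take $\theta_*=\lim\theta_j$. If $\dim Z=2$, take one of the two unit normals to $Z$. By \eqref{arc}, $d_j(\theta_j,\theta_*)<2$ for large $j$.

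For each $y\in\frac18\overline C_j$, take the last point of $\overline C_j$ on the line through $y$ directed by $\theta_*$. These points form a set $\Sigma_j\subset\partial C_j$. It has the same projection to $\theta_*^\perp$ as $\frac18\overline C_j$. Hyperbolic area dominates Euclidean area in the Klein model, so the area of $\Sigma_j$ is bounded below.

A point of $\Sigma_j$ has $\theta_*$-component in $[-\frac18,h_j(\theta_*)]$, and its projection to $\theta_*^\perp$ has norm at most $\frac18$. For large $j$ its norm is thus at most $\frac14$, and it lies in $B_{\HH^3}(o,1)$. Its outer normal direction $\theta$ satisfies $h_j(\theta)\le\frac14$ and $\theta\cdot\theta_*\ge0$. By \eqref{arc} we have $d_j(\theta,\theta_*)<2$. Hence $\Sigma_j\subset p_j(B(z_j,4))\cap B_{\HH^3}(o,1)$, contradicting the choice of $z_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proper}]
By Gromov--Hausdorff convergence, $B(x_j,R+4)$ is covered by a bounded number of balls of radius $\frac14$. By Lemma~\ref{curv} and \eqref{gauss}, the area of $p_j(B(x_j,R+4))$ is at most some constant $A$.

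Let $j$ be large, let $z\in B(x_j,R)$, and suppose that $p_j(z)$ is at distance at least $2N$ from $p_j(x_j)$. The geodesic $[x_j,z]$ contains points whose images lie at distances $0,2,\dots,2N$ from $p_j(x_j)$. The open unit balls about these images are disjoint. Lemma~\ref{area} gives $(N+1)a\le A$, which bounds $N$.
\end{proof}

\subsection{Continuity of the dual metric}
In this subsection the $C_j$ are smooth bodies containing $o$, and $\overline C_j$ converges in the Hausdorff topology to $\overline C$, for a convex set $C$. We write $\Omega'=\Omega'(C)$.

\begin{lemma}\label{lengths}
\begin{enumerate}
\item The length in $X_j$ of a Lipschitz path in $\Omega'$ converges to its length for the dual metric of $C$.
\item Let $\gamma_j$ be unit speed geodesics of $X_j$, of bounded length, contained in a fixed compact subset of $\Omega'$. Then a subsequence of $n_j\circ\gamma_j$ converges uniformly to a Lipschitz path $c$ in $n(\Omega')$ with $\langle c',c'\rangle=1$ almost everywhere. Moreover $c''+c$ is a measure with values in the convex cone over a compact convex subset of $C$.
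\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta_j\to\theta$, every limit point of the contact points $Dh_j(\theta_j)$ lies in $F(\theta)$. By \eqref{chain}, $(h_j\circ\theta)'\to(h\circ\theta)'$ almost everywhere along a Lipschitz path. Dominated convergence gives (1).

The same remark shows that, over a compact subset of $\Omega'$, the contact points of $C_j$ stay in a ball $|y|\le r<1$ for large $j$. By \eqref{bilip}, the paths $c_j=n_j\circ\gamma_j$ and their velocities are bounded in $\R^4$. The Euclidean norm of $\kappa p$ is at most $\sqrt2\,\kappa p_0$. By \eqref{ode}, $\int\kappa p_0=\int\big((c_j)_0''+(c_j)_0\big)$, which is bounded. So the $c_j'$ have uniformly bounded variation. By Helly's theorem a subsequence of the $c_j'$ converges pointwise and boundedly, so the limit path has unit speed. Passing to the weak limit in \eqref{ode} gives the last assertion.
\end{proof}

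\begin{cor}\label{GH}
Let $\Omega_0$ be a component of $\Omega'$, with its dual metric $d$, and let $\theta_0\in\Omega_0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $d$ is complete;
\item for each $R$, the balls $B_{X_j}(\theta_0,R)$ lie in a fixed compact subset of $\Omega_0$ for large $j$.
\end{enumerate}
When they hold, $d_j\to d$ locally uniformly on $\Omega_0\times\Omega_0$, and $(X_j,\theta_0)$ converges to $(\Omega_0,\theta_0)$ in the pointed Gromov--Hausdorff topology.
\end{cor}

\begin{proof}
Assume (i). The closed $d$-ball $N$ of radius $R+1$ about $\theta_0$ is compact. Suppose that, for infinitely many $j$, a geodesic of $X_j$ starting at $\theta_0$ reaches $\partial N$ within time $R$. Stop it when it first does so. Lemma~\ref{lengths}(2) gives a path of length at most $R$ from $\theta_0$ to $\partial N$, which is absurd. So (ii) holds.

Assume (ii). Lemma~\ref{lengths}(1) gives $\limsup d_j\le d$. Lemma~\ref{lengths}(2), applied to minimizing geodesics, gives $d\le\liminf d_j$. The convergence is locally uniform by \eqref{bilip}. Together with (ii), this shows that $d$-balls are relatively compact, and it gives the Gromov--Hausdorff convergence.
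\end{proof}

\section{Proofs of Theorems~\ref{A} and~\ref{B}}

We use the following approximation statement, which is proved in Section~\ref{sec:approx}.

\begin{prop}\label{approx}
Let $(X,x)$ be a pointed large planar surface. There are smooth bodies whose duals $(X_j,x_j)$ converge with bounded area to $(X,x)$. If $X$ is smooth, the convergence can be taken to be smooth.
\end{prop}

Smooth convergence is meant in the sense of Cheeger and Gromov: there are embeddings into $X_j$ of larger and larger balls about $x$, sending $x$ to $x_j$, such that the pulled back metrics converge smoothly on compact sets.

\subsection{Passing to the limit}

\begin{prop}\label{limit}
Under the hypotheses of Proposition~\ref{proper}, $X$ is isometric to the dual of a convex set $C$ with compact faces.
\end{prop}

\begin{proof}
Normalize so that $p_j(x_j)=o$ and $x_j$ has a fixed direction $\theta_0$. Pass to a subsequence so that $\overline C_j\to\overline C_\infty$, and let $h$ be the support function of the limit. By Proposition~\ref{proper}, the contact points over $B_j(R):=B_{X_j}(\theta_0,R)$ satisfy $|y|\le r(R)<1$.

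In particular $h_j\le r(R)$ on $B_j(R)$. By \eqref{bilip}, there is $\delta=\delta(R)>0$ such that the round disk of radius $\delta$ about any point of $B_j(R)$ lies in $B_j(R+1)$. On the cone over this disk, $|Dh_j|\le r(R+1)$. Hence, if $\theta$ is a limit of points of $B_j(R)$, then $h$ is $r(R+1)$-Lipschitz near $\theta$, and so $\theta\in\Omega'(C_\infty)$.

It follows that, for large $j$, the connected sets $B_j(R)$ lie in a fixed compact subset of the component $\Omega_0$ of $\Omega'(C_\infty)$ that contains $\theta_0$. By Corollary~\ref{GH}, $\Omega_0$ is complete and is the pointed limit of the $X_j$. It is therefore isometric to $X$.

It remains to discard the other boundary components of $C_\infty$. First, $\Omega_0$ is a whole component of $\Omega(C_\infty)$. Otherwise some circular arc in $\Omega(C_\infty)$ would start in $\Omega_0$ and leave it. By \eqref{bilip} it would do so after a finite length, contradicting completeness.

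For $\theta\in\Omega_0$, the cap $\{\zeta\in S^2:\zeta\cdot\theta>h(\theta)\}$ is connected, contains $\theta$ and misses $\overline C_\infty$. So it lies in $\Omega_0$. Let $\overline C$ be the convex hull of $\overline C_\infty\cup(S^2\setminus\Omega_0)$. By what we have just seen, its support function equals $h$ on $\Omega_0$. It equals $1$ on the rest of $S^2$. Thus $C$ has the same faces as $C_\infty$ over $\Omega_0$ and no other faces, and $C^*=n(\Omega_0)$.
\end{proof}

\begin{prop}\label{smooth}
Suppose in addition that the convergence is smooth and that $X$ has curvature $K<1$. Then $\partial C$ is smooth and strictly convex, with third fundamental form isometric to $X$. With the above normalization and along a subsequence, the maps $p_j$ and $n_j$ and the principal curvatures of $C_j$ converge locally uniformly on $X$ to those of $C$.
\end{prop}

\begin{proof}
The identifications given by smooth convergence define maps $\Phi_j$ from larger and larger compact subsets of $\Omega_0$ to $X$. They are locally uniformly bilipschitz, by \eqref{bilip}. By Corollary~\ref{GH}, a subsequence converges locally uniformly to an isometry $\Phi\colon\Omega_0\to X$. The curvatures $K_j$, regarded as functions on $\Omega_0$, are locally uniformly Lipschitz and converge to $K\circ\Phi$.

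In terms of the support function, \eqref{gauss} reads
\[
\det(\nabla^2h_j+h_j\,\mathrm{Id})=(1-K_j)\left(\frac{1-h_j^2-|\nabla h_j|^2}{1-h_j^2}\right)^2 ,
\]
with derivatives taken on the round sphere. Near a given direction, restrict $h_j$ to the tangent plane of $S^2$. This gives a convex function $f_j$ of $\xi\in\R^2$ satisfying
\begin{equation}\label{MA}
\det D^2f_j=(1-K_j)\,\Psi(\xi,f_j,Df_j).
\end{equation}
Here $\Psi$ is a fixed function, smooth and positive as long as the contact point lies in $\B$. The right side is locally bounded between positive constants, uniformly in $j$.

We use three facts about the Monge--Amp\`ere equation, for which see \cite{Fig}.
\begin{itemize}
\item In dimension two, a convex function whose Monge--Amp\`ere measure dominates a positive multiple of Lebesgue measure is strictly convex (Alexandrov).
\item A strictly convex solution whose right side lies between positive constants is locally $C^{1,\alpha}$ (Caffarelli).
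\item If the right side is also H\"older continuous, the solution is locally $C^{2,\alpha}$ (Caffarelli).
\end{itemize}
The last two facts come with interior estimates on compactly contained sections.

Monge--Amp\`ere measures converge weakly, so $f=\lim f_j$ is strictly convex. Near each point, the sections of the $f_j$ of some fixed height are therefore compactly contained, uniformly for large $j$. So the $f_j$ are locally bounded in $C^{1,\alpha}$. The right side of \eqref{MA} is then locally bounded in $C^\alpha$, and the $f_j$ are locally bounded in $C^{2,\alpha}$. Hence $f_j\to f$ in $C^2_{\rm loc}$, and $f$ solves \eqref{MA} with $K\circ\Phi$ in place of $K_j$.

Suppose that $f$ is $C^{k,\alpha}$ with $k\ge2$. Then the dual metric is a Riemannian metric of class $C^{k-1,\alpha}$, so the isometry $\Phi$ is $C^{k,\alpha}$ by \cite{Tay}. The right side of the equation is $C^{k-1,\alpha}$, and Schauder theory shows that $f$ is $C^{k+1,\alpha}$. Thus $h$ is smooth on $\Omega_0$, with $\nabla^2h+h\,\mathrm{Id}>0$, and $Dh$ parametrizes $\partial C$ as a smooth strictly convex surface. The convergence statement follows from the convergence of $\Phi_j$ and the $C^2$ convergence of $h_j$.
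\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $X$ be large. By Propositions~\ref{approx} and~\ref{limit}, $X$ is isometric to $C^*$ for a convex set $C$ with compact faces.

Suppose that $C$ lies in a plane with unit normal $e$. Then $C$ is a face, so it is compact. The points of $C^*$ are the vectors $\cos\varphi\,e+\sin\varphi\,\nu$, where $\varphi\in[0,\pi]$ and $\nu$ runs over the closed curve dual to $C$ within that plane. So $C^*$ is the spherical suspension of a circle. This circle has length at least $2\pi$ because $X$ is $\CAT(1)$. Two meridians through points at distance $\pi$ on it then form a closed geodesic of length $2\pi$, which is excluded. Hence $C$ has nonempty interior.

Conversely, let $C$ have nonempty interior and compact faces, and suppose that $C^*$ is connected and complete. Place $o$ in the interior of $C$, and approximate $\overline C$ by smooth bodies containing $o$. By Corollary~\ref{GH} and (b), $C^*$ is $\CAT(1)$.

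Suppose that $c\colon\R/2\pi\mathbb Z\to C^*$ is a unit speed closed geodesic. Each short arc of $c$ is the unique minimizing path between its endpoints, and so is a limit of geodesics of the approximating duals. By Lemma~\ref{lengths}(2), $\mu=c''+c$ is a measure with values in the cone over a compact convex subset of $C$. We claim that $c(s+\pi)=-c(s)$ for some $s$. This forces $C$ into a plane, which is the desired contradiction.

The claim is clear if $\mu=0$. Otherwise $\int c\,ds=\int d\mu$ is a positive multiple of a point of $C$, and we move this point to $o$. Then $c=(c_0,\vec c\,)$ satisfies $c_0\ge0$ and $\int\vec c\,ds=0$. Since $\langle c,c\rangle=\langle c',c'\rangle=1$,
\[
\int\big(|\vec c\,'|^2-|\vec c\,|^2\big)\,ds=\int\big(c_0'^2-c_0^2\big)\,ds=-\int c_0\,d\mu_0\le0 .
\]
By Wirtinger's inequality the left side is nonnegative, so both sides vanish. The equality case gives $\vec c\,(s+\pi)=-\vec c\,(s)$ for all $s$. Also $c_0(s)=0$ for some $s$, because $\mu_0$ is a nonzero positive measure. As $|\vec c\,|^2=1+c_0^2$, we get $c_0(s+\pi)=0$ as well. This proves the claim.
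\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $K<1$ and $\inj>\pi$, then $g$ is large by Lemma~\ref{inj}, and we apply Propositions~\ref{approx} and~\ref{smooth}. Conversely, the faces of a strictly convex surface are points, and its third fundamental form has $K<1$ by the Gauss equation. Theorem~\ref{A} and Lemma~\ref{inj} give $\inj>\pi$.
\end{proof}

\section{Approximation of large surfaces}\label{sec:approx}

We now prove Proposition~\ref{approx}. The main step is to close up a compact piece of a smooth surface without creating short closed geodesics.

\begin{prop}\label{close}
Let $(X,g)$ be a smooth complete planar $\CAT(1)$ surface, and let $Q\subset X$ be compact. Then a neighborhood of $Q$ embeds isometrically, as a Riemannian surface, in a smooth $\CAT(1)$ sphere.
\end{prop}

We will use Bol's inequality \cite[\S2.2]{BZ}: a Riemannian disk with $K\le1$, area $A$ and boundary length $L$ satisfies $L^2\ge A(4\pi-A)$. In particular $A\ne2\pi$ when $L<2\pi$. The next lemma is an immediate consequence.

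\begin{lemma}\label{bol}
Consider a continuous family of smooth metrics on a closed disk, parametrized by an interval, all with $K\le1$ and boundary length less than $2\pi$. If one of them has area less than $2\pi$, then they all do.\qed
\end{lemma}

\begin{lemma}\label{disk}
In a smooth complete $\CAT(1)$ surface, a smooth simple closed curve shorter than $2\pi$ bounds a disk of area less than $2\pi$.
\end{lemma}

\begin{proof}
By (d), the curve lies in a ball of radius less than $\pi/2$, and it bounds a disk in this ball. The maps $(r,\vartheta)\mapsto(tr,\vartheta)$, for $0<t\le1$, do not increase lengths in the ball. They make the area of the disk tend to zero as $t\to0$. Now apply Lemma~\ref{bol}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{close}]
We may assume that $X$ is not compact. By uniformization, $X$ is a domain in $S^2$ and $g=e^{2u}\sigma$, where $\sigma$ is the round metric. Let $\Delta$ be the Laplacian of $\sigma$. A metric $e^{2v}\sigma$ has $K\le1$ exactly when
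\begin{equation}\label{sub}
\Delta v\ge1-e^{2v}.
\end{equation}

Choose a compact smooth subsurface $W_0\subset X$, containing $Q$ in its interior, such that no component of $X\setminus W_0$ is relatively compact. Write $W_0=\{\phi\le0\}$, where $\phi\colon S^2\to\R$ is smooth and has $0$ as a regular value. Replacing $\phi$ by $e^{\lambda\phi}-1$ with $\lambda$ large, we may assume that $\Delta\phi>0$ on $\partial W_0$. Fix $\delta>0$ so small that:
\begin{itemize}
\item $Q\subset\{\phi<-\delta\}$ and $W:=\{\phi\le2\delta\}\subset X$;
\item $d\phi\ne0$ and $\Delta\phi>0$ on $\{|\phi|\le2\delta\}$.
\end{itemize}
Again, no component of $X\setminus W$ is relatively compact. Let $M$ be so large that
\[
M\phi<u-1\ \text{ on }\{\phi\le-\delta\},\qquad M\phi>u+1\ \text{ on }\{\delta\le\phi\le2\delta\},
\]
and $M\Delta\phi\ge1$ on $\{|\phi|\le2\delta\}$.

Let $\chi$ be a smooth even convex function with $\chi(t)=|t|$ for $|t|\ge1$. The regularized maximum $\mathsf m(a,b)=\frac12(a+b+\chi(a-b))$ is convex and nondecreasing in each variable. It is at least $\max(a,b)$, with equality when $|a-b|\ge1$. For $s\ge0$, define on $W$
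\[
v_s=\mathsf m(u,\,M\phi-s).
\]
Then $\Delta v_s\ge\alpha\,\Delta u+(1-\alpha)M\Delta\phi$ for a function $\alpha$ with values in $[0,1]$, equal to $1$ on $\{\phi\le-\delta\}$. Since $u$ satisfies \eqref{sub} and $v_s\ge u$, the function $v_s$ satisfies \eqref{sub}. The metrics $g_s=e^{2v_s}\sigma$ on $W$ thus have $K\le1$. They are nonincreasing in $s$ and equal $g$ for large $s$.

The metric $g_0$ equals $g$ near $Q$, and equals $e^{2M\phi}\sigma$ where $\phi\ge\delta$. The latter formula extends it to a smooth metric $\hat g$ on $S^2$. Let $z$ be a point with $\phi(z)\ge2\delta$, and use coordinates about $z$ rescaled by $e^{M\phi(z)}$. On a ball of fixed radius in these coordinates, the function $M(\phi-\phi(z))$ and its derivatives are $O(Me^{-2M\delta})$. So $\hat g$ converges smoothly to the Euclidean metric there as $M\to\infty$, uniformly in $z$. Taking $M$ large, we conclude that $\hat g$ has $K\le1$ everywhere, and that no closed geodesic shorter than $2\pi$ meets $S^2\setminus W$.

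Suppose that $\hat g$ is not $\CAT(1)$. By (a), it has a simple closed geodesic $\gamma$ shorter than $2\pi$, and we have just seen that $\gamma\subset W$. The length of $\gamma$ is less than $2\pi$ for every $g_s$, and in particular for $g$. By Lemma~\ref{disk}, $\gamma$ bounds a disk $D\subset X$ of $g$-area less than $2\pi$. A component of $X\setminus W$ that met $D$ would be contained in $D$, and so would be relatively compact. Hence $D\subset W$. Lemma~\ref{bol}, applied to the metrics $g_s$ on $D$, shows that the $\hat g$-area of $D$ is less than $2\pi$. But Gauss--Bonnet gives $2\pi=\int_DK\,dA\le\Area_{\hat g}(D)$, a contradiction.
\end{proof}

For nonsmooth surfaces we use a theorem of Chowdhury, Hu, Romney and Tsou \cite[Theorem 1.4]{CHRT}. It states that a locally $\CAT(1)$ length surface $(X,d)$ carries smooth Riemannian metrics $g_j$ with $K\le1$ whose distances $d_j$ converge uniformly to $d$, and for which the area of each compact set stays bounded. We need to check that the global condition is almost preserved.

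\begin{lemma}\label{stable}
Let $(X,d)$ be a complete $\CAT(1)$ surface. Let $g'$ be a smooth metric on $X$ with $K\le1$ whose distance $d'$ satisfies $|d'-d|\le\epsilon$, with $\epsilon>0$. Then $g'$ is complete and $\inj_{g'}\ge\pi-4\epsilon$.
\end{lemma}

\begin{proof}
Sets that are bounded for $d'$ are relatively compact, so $g'$ is complete. There are no conjugate points at distance less than $\pi$. If the conclusion fails, there are thus two minimizing $g'$-geodesics from a point $z$ to a point $w$, of length $\ell<\pi-4\epsilon$. By (d), their union lies in a closed $d$-ball of radius $\ell/2+\epsilon$. A slightly larger open ball is a contractible surface, so the two geodesics bound a disk $D$ in it. As $\ell+3\epsilon<\pi$, we may assume that $D$ has $d'$-diameter less than $\pi$.

Consider all pairs of distinct minimizing geodesics in $D$ that start at $z$ and have a common endpoint. Each pair bounds a subdisk of $D$. Since there are no conjugate points, these pairs form a compact family. Choose one whose subdisk $D'$ has the smallest angle at $z$, and follow a geodesic from $z$ in a direction strictly inside this angle. As long as it is minimizing, it can meet $\partial D'$ again only at the other vertex. So it has a cut point $q\in D'$, and stays in $D'$ until then. The point $q$ is not conjugate to $z$, and it is joined to $z$ by a second minimizing geodesic in $D'$. Indeed, if $q$ is the other vertex we take a side of $D'$, and otherwise no minimizing geodesic from $z$ to $q$ can leave $D'$. This new pair has a smaller angle, a contradiction.
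\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
If $X$ is smooth, let $g_j$ be its metric. Otherwise take the metrics $g_j$ of \cite{CHRT}. By Lemma~\ref{stable} and (c), they become $\CAT(1)$ after scaling by factors that tend to $1$. Apply Proposition~\ref{close} to $g_j$ and the closed $g_j$-ball of radius $j$ about $x$, and multiply lengths on the resulting sphere by $1+1/j$. We obtain a sphere $X_j$ with $K<1$ whose closed geodesics are longer than $2\pi$. By Theorem~\ref{compact}, it is the dual of a smooth body. Up to the scale factor, its ball of radius $j/3$ about $x$ is isometric to that of $g_j$. This gives the required convergence.
\end{proof}

\section{Gluing at infinity and Theorem~\ref{C}}

To control the gluing we need approximations whose geometry is uniformly bounded on the whole sphere. Truncating the conformal factor directly could create short closed geodesics, for instance in a cylindrical end. We therefore enlarge the metric slowly before truncating it.

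Let $g=e^{2u}\sigma$ be as in Theorem~\ref{C}. By Theorem~\ref{compact} we may assume that $U\ne S^2$.

\begin{lemma}\label{factor}
For each $k\ge1$, the $k$-th covariant derivative of $u$ with respect to $g$ is bounded on $U$. Moreover $u(z)\to+\infty$ as $z$ leaves the compact subsets of $U$.
\end{lemma}

\begin{proof}
By bounded geometry, each $z\in U$ is the center of a conformal chart $\varphi_z\colon\mathbb D\to U$ with $\varphi_z^*g=e^{2w}|d\zeta|^2$, where $w$ and each of its derivatives are bounded independently of $z$. Fix a round disk $V$ with closure in $U$. By completeness, $\varphi_z(\mathbb D)$ misses $V$ when $z$ is outside a compact subset of $U$.

After stereographic projection from the center of $V$, these maps $\varphi_z$ are univalent with values in a fixed bounded disk. The Koebe theorems give uniform bounds on the derivatives of $\log|\varphi_z'|$ at $0$, and give $|\varphi_z'(0)|\le4\operatorname{dist}(z,\partial U)$. Now $u\circ\varphi_z=w-\log|\varphi_z'|-\rho\circ\varphi_z$, where $e^{2\rho}$ is the density of $\sigma$ in the plane. Both assertions follow.
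\end{proof}

Fix a smooth function $\beta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix also a smooth nondecreasing function $\tau$ with $\tau(t)=t$ for $t\le0$ and $\tau$ constant on $[1,\infty)$. Set
\[
\phi_j(t)=j\,\beta(t/j^2)+3j^2+\tau(t-3j^2),\qquad g_j=e^{2\phi_j(u)}\sigma .
\]
The metric $g_j$ equals $g$ on $\{u\le j^2\}$. It is a constant multiple of $\sigma$ on $\{u\ge3j^2+1\}$, so it extends smoothly to $S^2$.

\begin{lemma}\label{limits}
For any points $z_j\in S^2$, a subsequence of $(S^2,g_j,z_j)$ converges smoothly to a complete surface with $K\le1-\epsilon$ and $\inj\ge\pi+\epsilon$. If $z_j\notin U$ for all $j$, or if the $z_j$ converge to a point outside $U$, the limit is a Euclidean plane or a constant multiple of a pointed limit of $(U,g)$. In the first of these two cases it is always a Euclidean plane.
\end{lemma}

\begin{proof}
On $U$ we have $g_j=e^{2F_j}g$ with $F_j=\phi_j(u)-u$. By Lemma~\ref{factor}, the derivatives of $F_j$ are bounded uniformly in $j$. On $\{u\le3j^2\}$ we have $F_j\ge0$, and its derivatives tend uniformly to zero. On $\{2j^2\le u\le3j^2+2\}$ we have $F_j\ge j-2$. After passing to a subsequence there are three cases.

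If $u(z_j)\le3j^2+2$ and $F_j(z_j)$ is bounded, then $u(z_j)<2j^2$. The limit is then a pointed smooth limit of $(U,g)$, multiplied by a constant at least $1$.

If $u(z_j)\le3j^2+2$ and $F_j(z_j)\to\infty$, then near $z_j$ we are magnifying metrics of bounded geometry by factors tending to infinity. The limit is Euclidean.

In the remaining case, which includes $z_j\notin U$, any path from $z_j$ to $\{u\le3j^2+1\}$ crosses the band $\{3j^2+1\le u\le3j^2+2\}$. Its $g_j$-length is therefore at least a constant times $e^j$. Larger and larger balls about $z_j$ are then round, with curvature tending to zero, and the limit is Euclidean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{limits}, for large $j$ the metric $g_j$ has $K<1$ and no closed geodesic of length at most $2\pi$. By Theorem~\ref{compact}, it is the dual metric of a smooth body $C_j$.

Proposition~\ref{smooth} applies at any sequence of base points. Hence the principal curvatures of $C_j$ lie in an interval $[1/k,k]$ independent of $j$. At a fixed base point $z\notin U$, the limit surface has a Euclidean plane as third fundamental form. By \eqref{gauss} it is flat, and it is a properly embedded plane. A complete flat surface in $\HH^3$ is a horosphere or the set of points at fixed distance from a geodesic \cite{VV,Sas}. So the limit is a horosphere, and both principal curvatures of $C_j$ at $z$ tend to $1$.

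Let $\nu_j=[p_j+n_j]\colon S^2\to\partial\HH^3$ be the hyperbolic Gauss map, which is inverse to the nearest point retraction onto $C_j$. It pulls back the conformal structure of $\partial\HH^3$ to that of $I+2\II+\III$. The source carries the conformal structure of $\III=g_j$. So the dilatation of $\nu_j$ is the ratio of the two numbers $1+1/k_1$ and $1+1/k_2$, where $k_1,k_2$ are the principal curvatures. It is uniformly bounded, and it tends to $1$ at each point of $S^2\setminus U$.

Move $C_j$ by an isometry so that $\nu_j$ preserves orientation and has fixed values at three given points. A subsequence then converges uniformly to a quasiconformal homeomorphism $\nu$. Its Beltrami coefficient vanishes almost everywhere on $S^2\setminus U$, see \cite[\S IV.5]{LV}.

We now show that the contact maps converge. Let $z\in U$. Proposition~\ref{smooth} gives isometries $A_j$ such that, along a subsequence, $A_jp_j$ and $A_j\nu_j$ converge on the component of $U$ containing $z$. The limits are a smooth strictly convex embedding with third fundamental form $g$, and its Gauss map. Both $\nu_j$ and $A_j\nu_j$ thus converge near $z$ to injective maps, so the $A_j$ converge. By a diagonal argument, $p_j$ converges locally uniformly on $U$ to a smooth strictly convex immersion $p\colon U\to\HH^3$, with third fundamental form $g$ and Gauss map $\nu$.

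Next let $z_j\to z\notin U$, and let $B_j$ be the unit $g_j$-ball about $z_j$. Since $\phi_j(u)\ge\min(u,3j^2)$, Lemma~\ref{factor} shows that $B_j$ shrinks to $z$. Hence $\nu_j(B_j)$ shrinks to $\nu(z)$. On the other hand, by Proposition~\ref{smooth}, $\nu_j(B_j)$ contains three points whose mutual visual angles from $p_j(z_j)$ are bounded below. It follows that $p_j(z_j)\to\nu(z)$ in $\overline\B$.

Set $p=\nu$ on $S^2\setminus U$. We have shown that $p_j(z_j)\to p(z)$ whenever $z_j\to z$. So $p$ is continuous and $p_j\to p$ uniformly on $S^2$. The bodies $C_j$ therefore converge to the convex hull $\overline C$ of $p(S^2)$. This set has interior because $p(U)$ is strictly convex, and so $\partial\overline C=p(S^2)$.

Finally, $p$ is injective. It maps $S^2\setminus U$ injectively into $\partial\HH^3$, and it maps $U$ into $\HH^3$. If $z\in U$, then by invariance of domain $\partial C$ coincides near $p(z)$ with the image of a small neighborhood of $z$. So $C$ has a single support plane at $p(z)$, and $p(z)$ determines $\nu(z)$ and hence $z$. Thus $p$ is a homeomorphism onto $\partial\overline C$ with the required properties.
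\end{proof}

\end{document}
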